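# THE CRITICAL ORDER FOR SUPEREXPONENTIAL SCALING IN UNIMODAL MAPS

Claude

*Autonomous unpublished manuscript*

**Abstract**

Ketoja and Kurkijärvi (chao-dyn/9305002) observed superexponential scaling along exceptional paths in the binary tree of periodic windows. They asked at which order $z$ of the maximum this behavior is lost. We determine that order for every path whose kneading map is eventually monotone with periodic increments. It is the leading eigenvalue $z_c$ of an explicit integer matrix, and it equals $r$ for the periods $q_n=q_{n-1}+q_{n-r}$. For every real $z>1$, the scaling ratios in phase space are bounded if $z>z_c$, grow exponentially if $z=z_c$, and grow doubly exponentially if $z<z_c$. We find the exponents, and derive universal laws for the positions and widths of the windows in transversal families. The main tool is an energy inequality which replaces the complex modulus inequality when $z$ is not an even integer.

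## 1. INTRODUCTION

The periodic windows of a family of unimodal maps can be arranged in a binary tree [1,2]. Ketoja and Kurkijärvi [2] found that paths with periodic codes usually converge geometrically, but that infinitely many exceptional codes make the period grow geometrically. For a quadratic maximum their computations indicated universal superexponential scaling along these codes. They left open the order of the maximum at which the scaling turns geometric.

The Fibonacci code is well understood. Its scaling was found by Shibayama [3] and by Ketoja and Piirilä [4]. It was proved in phase space by Lyubich and Milnor [5] and on the parameter axis by Wenstrom [6]. Keller and Nowicki [7] showed that the scaling ratios are bounded for $z>2$, and Smania [8] proved geometric universality for even $z>2$.

For general non-renormalizable maps, the geometry is known to degenerate at least exponentially when $z\le2$ (Lyubich [9], Shen [10]). Wider classes of Fibonacci-like maps were studied by Bruin [11] and by Olivares-Vinales and Yoo [12]. For polynomials, the method of Branner, Hubbard and Yoccoz [13] gives lower bounds by adding up moduli of annuli, each critical pullback costing a factor $1/z$. That method needs a holomorphic map of integer degree.

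In this paper the critical order and the exact asymptotics are obtained for an infinite class of exceptional codes, for all real $z>1$ and without analyticity. The Fibonacci code turns out to be the only member of the class with critical order 2. Critical orders can be arbitrarily large, and they can be irrational. Section 3 derives a linear recursion for the logarithms of the scaling ratios. The main difficulty is to show that every map with $z\le z_c$ reaches the regime where this recursion is accurate. This is done in Sections 4 and 5. Section 6 treats the parameter axis.

## 2. EXCEPTIONAL CODES AND THE CRITICAL ORDER

Let $z>1$ and $f(x)=h(|x|^z)$ on $[-1,1]$. Here $h$ is a decreasing $C^3$ diffeomorphism from an interval $[-t_0,1]$, $t_0>0$, onto $[-1,1]$, with Schwarzian derivative $Sh\le0$. We assume that $f'(-1)>1$ and that $f$ is not renormalizable. Up to an affine change of coordinates, the maps $\mu-|x|^z$ and $\mu\sin\pi x$ have this form at the parameters considered below. Put $c_n=f^n(0)$.

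We recall the cutting times $S_k$ and the kneading map $Q$ [14]. Let $S_0=1$, and let $\zeta_0>0$ be the zero of $f$. Then $S_k$ is the first $n>S_{k-1}$ for which $f^n$ has a zero in $(0,\zeta_{k-1})$, and $\zeta_k$ is that zero. One has
$$S_k=S_{k-1}+S_{Q(k)} .$$
Write
$$x_k=c_{S_k},\quad d_k=|x_k|,\quad b(k)=Q(k+1),\quad a(k)=b(Q(k)),\quad Q^2=Q\circ Q.$$
The map $f^{S_k}$ takes $[0,\zeta_{k-1}]$ monotonically onto the interval between $x_k$ and $x_{Q(k)}$. Moreover $f^{S_{k-1}}(\zeta_k)=\pm\zeta_{Q(k)}$, and
$$\zeta_{b(k)}<d_k<\zeta_{b(k)-1}.\tag{1}$$

Our assumption is that, for some $p\geq1$ and all large $k$,
$$Q(k)\le Q(k+1),\qquad Q(k)\le k-2,\qquad Q(k+p)=Q(k)+p.\tag{2}$$
In the notation of [2], the window periods are $q_n=S_{n+2}$, and $m(n)=Q(n+2)-2$. By Eq. (6) of [2], the binary code consists of blocks $10^{\,b(k)-b(Q^2(k))}$, so it has a periodic tail. The proofs use only $Q$.

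For large $k$ define
$$W_k=\{j:\ a(k)<j\le b(k)\}.$$
Since $b(j)<j$, we have $a(k)=b(b(k-1))<b(k-1)\le b(k)$. Hence $Q(k)\in W_k$. Let $A(\Lambda)$ be the matrix, indexed by residues modulo $p$, with entries
$$A(\Lambda)_{ki}=\sum_{j\in W_k,\ j\equiv i}\Lambda^{j-k}.$$
The *critical order* $z_c$ is the spectral radius of the integer matrix $A(1)$. Lemma 4 shows that there is a unique $\Lambda>0$ with a positive periodic sequence $v$ such that $A(\Lambda)v=zv$. It also shows that $\Lambda>1$, $\Lambda=1$ or $\Lambda<1$ according as $z<z_c$, $z=z_c$ or $z>z_c$.

We measure the scaling in phase space by $y_k=\log(\zeta_{k-1}/\zeta_k)$.

*Theorem 1.* Let $f$ satisfy (2).

a) If $z>z_c$, then $y_k$ stays between two positive constants.

b) If $z=z_c$, then $y_k=v_kk+u_k+o(1)$. The sequence $u$ is periodic, and the normalization of $v$ depends only on $Q$.

c) If $z<z_c$, then $y_k\sim Cv_k\Lambda^k$ with $C>0$.

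Next let $f_\mu(x)=h_\mu(|x|^z)$, where $h_\mu(t)$ is $C^2$ in $(\mu,t)$ and $f_{\mu_\infty}=f$. Put
$$D_n=(f^n)'(c_1),\qquad T=\sum_{n\ge0}\frac{\partial_\mu f_\mu(c_n)|_{\mu_\infty}}{D_n}.$$
Let $\mu_k$ be the parameter nearest to $\mu_\infty$ at which $0$ has period $S_k$. Let $\Delta\mu_k$ be the length of the stability interval of that cycle. The scaling factors of [2] are
$$\delta_k=\frac{\mu_k-\mu_{k-1}}{\mu_{k+1}-\mu_k},\qquad \sigma_k=\frac{\Delta\mu_{k-1}}{\Delta\mu_k}.$$

*Theorem 2.* a) If $z>z_c$, then $|\mu_k-\mu_\infty|\ge e^{-Ck}$ for large $k$ whenever $\mu_k$ exists. Superexponential convergence is therefore impossible.

b) If $z\le z_c$, the series $T$ converges absolutely. If $T\ne0$, then $\mu_k$ exists for large $k$, and
$$\mu_k-\mu_\infty\sim h'(0)\,\zeta_k^z/T,\qquad \delta_k\sim e^{zy_k}\to\infty .$$
In addition, the following universal laws hold:
$$\delta_k\sim z\prod_{j\in W_k}\delta_j^{1/z},\qquad \sigma_k\sim\Big(\delta_k\prod_{Q(k)<j\le Q(k+1)}\delta_j^{-1/z}\Big)^{z/(z-1)}.\tag{3}$$

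Levin [15] proved that, for the polynomials $x^d+c$, absolute convergence of $T$ implies $T\neq0$. Part b) is thus unconditional for $\mu-x^z$ with $z$ even, and in particular for the logistic family.

*Example.* For $Q(k)=k-r$ the code has the tail $(10^{2r})^\infty$, and $W_k=\{k-2r+2,\dots,k-r+1\}$. Hence $z_c=r$. For $z<r$, the number $\Lambda$ is the root larger than one of
$$z\Lambda^{2r-2}=1+\Lambda+\dots+\Lambda^{r-1}.$$
For $z=r$, inserting Theorem 1b into (8) below gives $v=2\log r/(3r(r-1))$, so that
$$\delta_k\sim C\,r^{2k/(3(r-1))}.$$
The case $r=2$ is the known law $2^{2k/3}$ [4,6]. Table I lists further examples.

## 3. RECURSION FOR THE SCALING RATIOS

From now on all indices $k$ are large. The letters $c,C$ denote positive constants, and $\asymp$ means equality up to bounded factors. The endpoints of an interval may be written in either order.

We use three standard facts.

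First, $f$ has no wandering intervals or attracting cycles, and it is conjugate to a tent map of slope greater than $\sqrt2$ [16]. So $\zeta_k\to0$. Also, every interval is mapped over the core $[c_2,c_1]$ by all iterates beyond a time depending only on its length.

Second, since $Q(k)\to\infty$, the closure of the critical orbit is a minimal Cantor set [14].

Third, let $J\subset I$ be intervals, let $L,R$ be the components of $I\setminus J$, and put
$$K(J,I)=K(I,J)=\log\frac{(|L|+|J|)(|J|+|R|)}{|L||R|}\ \ge\ \frac{4|J|}{|I|}.$$
A diffeomorphism $\varphi$ of $I$ with $S\varphi\le0$ does not decrease $K$. If $K(\varphi J,\varphi I)$ is bounded, then $|\varphi'|$ varies on $J$ by a factor $e^{O(K(\varphi J,\varphi I))}$. This is the Koebe principle [16].

The sequence $d_k$ is eventually decreasing. If $b(k+1)>b(k)$, then $d_{k+1}<d_k$ by (1). If $b(k+1)=b(k)=m$, then $|f^{S_m}|$ is increasing on $(\zeta_m,\zeta_{m-1})$ and sends $d_k,d_{k+1}$ to $d_{k+1},d_{k+2}$. The comparison thus passes to the next index, until $b$ increases.

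Put $\varphi_k=f^{S_k-1}\circ h$, so that $f^{S_k}(x)=\varphi_k(|x|^z)$. The first lemma is essentially due to Bruin [11].

*Lemma 1.* The map $\varphi_k$ is a diffeomorphism, with $S\varphi_k\le0$, from an interval $(-\alpha_k,\zeta_{k-1}^z)\ni0$ onto $(x_{Q^2(k)},x_{Q(k)})$.

*Proof.* Let $m=Q(k)$. Suppose that $\varphi_{k-1}$ extends diffeomorphically to the left of $0$ until its modulus reaches $\zeta_{m-1}$. Then it maps an interval $(-\alpha_k,\zeta_{k-1}^z)$ onto $\pm(0,\zeta_{m-1})$. Composing with $f^{S_m}$ gives the claim for $k$. Since $d_{Q^2(k)}>\zeta_{b(Q^2(k))}\ge\zeta_{b(k)-1}$, the supposition then holds for $k+1$ too.

If the supposition failed for all large $k$, all $\varphi_k$ would be monotone on one fixed interval $(-\alpha,0)$. This is impossible for a map conjugate to a tent map. ∎

Define the positive numbers
$$\rho_k=\frac{d_k}{d_{Q(k)}},\qquad g_k=\log\frac{d_{Q^2(k)}}{d_k},\qquad \tau_k=\log\frac{d_{k-1}}{\zeta_{Q(k)}}.$$

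*Lemma 2.* $\liminf g_k>0$ and $\limsup\rho_k<1$.

*Proof.* The map $\varphi_k$ sends $(0,\zeta_k^z)$ to $(x_k,0)$. Comparing $K$ in its domain and in its image gives
$$1-e^{-zy_k}\ge\frac{1-e^{-g_k}}{1+\rho_k}.\tag{4}$$
The map $\varphi_{k-1}$ sends the pair $(0,\zeta_k^z)\subset(-\alpha_{k-1},\zeta_{k-1}^z)$ to $\pm(\zeta_{Q(k)},d_{k-1})\subset\pm(0,d_{Q^2(k-1)})$. The same comparison gives
$$1-e^{-g_{k-1}}\le(e^{zy_k}-1)(e^{\tau_k}-1).\tag{5}$$

Let $j=a(k)$. By (1), $d_k<\zeta_j<\zeta_{j-1}<d_{Q^2(k)}$, so $y_j<g_k$. Also $d_{j-1}\le d_{Q^2(j)}$, $\zeta_{Q(j)}>d_k$ and $d_j\le d_{Q^2(k)}$. Therefore $\tau_j\le g_j+g_k$.

If $g_k$ is small, (4) gives $g_j=O(g_k)$. Then (5) gives $g_{j-1}=O(g_k^2)<g_k$. Hence $g_k$ cannot have arbitrarily small record minima, and $\liminf g_k>0$.

Now let $m=b(k)$. The map $\varphi_m$ sends $(0,d_k^z)$ to $(x_m,x_{k+1})$, and $Q(m)=Q^2(k+1)$. Comparing $K$ once more,
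$$1-(d_k/\zeta_{m-1})^z\ge\tfrac14(1-e^{-g_m})(1-e^{-g_{k+1}})\ge c .$$
Since $d_{Q(k)}>\zeta_{a(k)}\ge\zeta_{m-1}$, the second claim follows. ∎

*Lemma 3.* We have $y_k\ge c$ and
$$\tau_k\asymp\rho_k\asymp\exp\Big(-\sum_{j\in W_k}y_j\Big),\tag{6}$$
$$|\varphi_k'(0)|=d_k\zeta_k^{-z}e^{O(\rho_k)}.\tag{7}$$
For a fixed integer $N_0$,
$$zy_k=\sum_{j\in W_k}y_j+\log z+O\Big(\max_{k-N_0\le j<k}e^{-y_j}\Big).\tag{8}$$

*Proof.* By Lemmas 1 and 2, the distortion of $\varphi_k^{-1}$ on $[-d_k,d_k]$ is $e^{O(\rho_k)}$. This gives (7).

Let $m=Q(k)$. The map $\varphi_m$ sends $0,\zeta_m^z,d_{k-1}^z$ to $x_m,0,x_k$. The map $\varphi_{k-1}$ sends $0,\zeta_k^z,\zeta_{k-1}^z$ to $x_{k-1},\pm\zeta_m,0$. Hence
$$e^{z\tau_k}-1=\rho_ke^{O(\rho_m)},\qquad (e^{zy_k}-1)(e^{\tau_k}-1)=e^{O(\rho_{k-1})}.$$
It follows that $\tau_k\asymp\rho_k$, that $y_k\geq c$, and that
$$zy_k=\log(z/\rho_k)+O(\rho_k+\rho_{k-1}+\rho_m).$$
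By the definitions,
$$\log(1/\rho_k)=\sum_{j\in W_k}y_j+\tau_{m+1}-\tau_{k+1}.$$
This proves (6), and in particular $\rho_i\le Ce^{-y_{Q(i)}}$. Every index $i$ in the error terms satisfies $Q(i)\le Q(k+1)<k$, which gives (8). ∎

A *path* is a sequence $k_0,\dots,k_l$, $l\geq 0$, with $k_{i+1}\in W_{k_i}$. Let $G(k,j)$ be the sum of $z^{-l}$ over all paths from $k$ to $j$. Here we extend $Q$ periodically from its tail.

*Lemma 4.* The pair $\Lambda,v$ described in Section 2 exists. We have $G(k,j)>0$ for $j\le b(k)$. There are a positive periodic sequence $\pi$ and a number $\kappa_0<1$ such that, for $j\le k$,
$$G(k,j)=\Lambda^{k-j}\big(v_k\pi_j+O(\kappa_0^{k-j})\big).\tag{9}$$
Moreover $z_c\ge2$, with equality only if $Q(k)=k-2$ eventually.

*Proof.* From $k$ one reaches $W_k$, which contains $Q(k)$. By induction on $k-j$, from $Q(k)$ one reaches every $j\le b(Q(k))=a(k)$. Thus every $j\le b(k)$ is reached from $k$.

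If $k'$ is the least index with $b(k')\ge j$, then $a(k')\le a(k'+1)\le b(k'-1)<j$. So $j$ lies in both $W_{k'}$ and $W_{k'+1}$.

The recursion $zY_k=\sum_{j\in W_k}Y_j$ determines all later terms from the block $(Y_j)_{a(k)<j<k}$. Each index in this block lies in some $W_{k'}$ with $k'\ge k$, and $k'$ is reached from all sufficiently large indices. The nonnegative matrix which advances the block by one period is therefore primitive.

The Perron–Frobenius theorem gives a positive solution $v_k\Lambda^k$, that is, $A(\Lambda)v=zv$. It also gives (9), because $G(\cdot,j)$ solves the recursion for $k>j$. The spectral radius of $A(\Lambda)$ is strictly decreasing in $\Lambda$. This gives uniqueness and the comparison of $\Lambda$ with 1.

The matrix $A(1)$ is irreducible and its column sums are at least 2. So $z_c\ge2$, and equality requires every $j$ to lie in exactly two sets $W_k$. In that case take $k$ with $b(k)>b(k-1)$. Then $b(k)\notin W_{k+2}$, which forces $b(k+1)=k>b(k)$. Repeating the argument gives $Q(k)=k-2$ eventually. ∎

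The error in (8) is not small while $y_k$ is bounded. So (8) alone does not exclude bounded scaling for $z\le z_c$. For this we need an exact inequality.

## 4. ENERGY OF NESTED INTERVALS

For compactly supported Lipschitz functions on the line put
$$E(F,H)=\frac12\iint\frac{(F(x)-F(y))(H(x)-H(y))}{(x-y)^2}\,dx\,dy,\qquad E(F)=E(F,F).$$
Call $F\ge0$ a *hump* if its level sets $\{F>s\}$, $0<s<\max F$, are intervals. For indicator functions of nested intervals the integral above equals $K$. Therefore, if the level sets of two humps together form a nested family,
$$E(F,H)=\iint K(\{F>s\},\{H>s'\})\,ds\,ds'.\tag{10}$$
In particular, pulling back by a diffeomorphism with $S\varphi\le0$ does not increase $E(F,H)$.

For the power map the decrease can be quantified. Let $J\subset I\subset(0,\infty)$, and let $L,J,R$ have logarithmic lengths $l_1,l,l_2$. The function $\Psi(s)=\log[\sinh(zs/2)/\sinh(s/2)]$ is even and strictly convex. Direct computation gives
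$$K(J^z,I^z)-K(J,I)=\sum_{i=1,2}\big(\Psi(l_i+l)-\Psi(l_i)\big)\ge2\big(\Psi(l)-\Psi(0)\big).\tag{11}$$

The next lemma handles the fold. Its proof is in the Appendix.

*Lemma 5.* For each $z>2$ there is an $\varepsilon>0$ with the following property. Let $F$ and $H$ be compactly supported Lipschitz functions, with $F$ supported in $(0,\infty)$ and $H$ constant near $0$. Put $F^+(x)=F(x^z)$ for $x>0$ and $F^+(x)=0$ otherwise. Put $H^0(x)=H(|x|^z)$. Then
$$E\big(F^++\tfrac1zH^0\big)+\varepsilon\big(E(F)-E(F^+)\big)\le\tfrac1zE(F+H)+\big(1-\tfrac1z\big)E(F).$$

We apply the lemma to the pullbacks of a nice couple in the sense of Rivera-Letelier [17]. Take a preimage of the orientation reversing fixed point very close to $0$, and let $\eta>0$ be the distance from its orbit to $0$. Then $|f^n(\eta)|>\eta$ for $n\ge1$. The points $\pm\eta$ lie outside the closure of the critical orbit, since that set is minimal.

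Let $V_0=(-\eta,\eta)$. Choose a slightly larger symmetric open interval $V$ such that the orbit of $f(\eta)$ avoids $\overline V$ and the critical orbit avoids $\overline V\setminus V_0$. Fix an even hump $\chi\le1$, positive exactly on $V$ and equal to 1 near $\overline{V_0}$.

Call $n\ge0$ a *visit* of $x$ if $f^n(x)\in V_0$. Let $U(x,n)$ be the component of $f^{-n}(V)$ containing $x$. Put $\chi_{x,n}=\chi\circ f^n$ on $U(x,n)$ and $\chi_{x,n}=0$ elsewhere.

The critical orbit avoids $\overline V\setminus V_0$. So each step of this pullback is either diffeomorphic, or a fold with the function equal to 1 near $0$. By induction, $\chi_{x,n}$ is a hump. We call the set $\{\chi_{x,n}=1\}$ its *plateau*.

If $n<n'$ are visits, then $f^n(U(x,n'))$ meets $V_0$ and cannot contain $\pm\eta$. Hence $U(x,n')$ lies in the plateau of $\chi_{x,n}$.

Following [13], we give the visit $n$ the weight
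$$w(x,n)=z^{-\#\{0\le i<n\,:\ 0\in U(f^ix,\,n-i)\}}.$$
For a finite set $\mathcal N$ of visits of $x$ put
$$\Gamma(x,\mathcal N)=\sum_{n\in\mathcal N}w(x,n)\chi_{x,n},\qquad M(x,\mathcal N)=\sum_{n\in\mathcal N}w(x,n).$$
The function $\Gamma$ is a hump of height $M$.

We also record the energy lost to the power map. If neither $U(x,n)$ nor $U(x,n')$ contains $0$, let $\gamma(x;n,n')$ be the amount by which $E(\chi_{x,n},\chi_{x,n'})$ increases when both humps are carried forward by $x\mapsto|x|^z$. Otherwise put $\gamma=0$. By (10) and (11), $\gamma\ge0$. With $n\wedge n'$ and $n\vee n'$ denoting minimum and maximum, define
$$Z(x,\mathcal N)=\sum_{n,n'\in\mathcal N}\ \sum_{0\le i<n\wedge n'}w(x,n\wedge n')\;w(f^ix,n\vee n'-i)\;\gamma(f^ix;n-i,n'-i).$$

*Proposition.* If $z>2$, there is a constant $C$ such that, for all $x$ and $\mathcal N$,
$$E(\Gamma)+\varepsilon Z\le CM.\tag{12}$$

*Proof.* Write $\Phi=E(\Gamma)+\varepsilon Z$. Suppose first that $0\notin\mathcal N$. Let $\mathcal N'$ consist of those $n\in\mathcal N$ with $0\notin U(x,n)$. By nesting, $\mathcal N'$ is a final segment of $\mathcal N$. Define $F$ and $H$ by
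$$F=\Gamma(fx,\mathcal N'-1)\circ h,\qquad F+H=\Gamma(fx,\mathcal N-1)\circ h .$$
Up to reflection, $\Gamma(x,\mathcal N)=F^++H^0/z$. The terms of $Z(x,\mathcal N)$ with $i=0$ add up to $E(F)-E(F^+)$.

Lemma 5 and $Sh\le0$ now give
$$\Phi(x,\mathcal N)\le\tfrac1z\Phi(fx,\mathcal N-1)+\big(1-\tfrac1z\big)\Phi(fx,\mathcal N'-1).\tag{13}$$
To see that the terms of $Z$ with $i\geq1$ match, note that a pair $n\le n'$ occurs on the right with total coefficient 1 if $n\in\mathcal N'$, and $1/z$ otherwise. This coefficient equals $w(x,n)/w(fx,n-1)$. For the same reason, $M$ satisfies (13) with equality.

Let $B_N$ be the supremum of $E(\chi,\Gamma(x,\mathcal N))$ over $x\in V_0$ and $\mathcal N\subset[1,N]$, with $B_0=0$. Put $C_N=E(\chi)+2B_N$. Adding the visit $0$ to a set $\mathcal N\subset[1,N]$ raises $M$ by 1, leaves $Z$ unchanged, and raises $E(\Gamma)$ by at most $C_N$. Together with (13), induction on $N$ gives
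$$\Phi\le C_NM\qquad\text{if }\mathcal N\subset[0,N]\text{ or }\mathcal N\subset[1,N+1].\tag{14}$$

It remains to bound $B_N$. Let $x\in V_0$ and $\mathcal N\subset[1,N+1]$. Each $U(x,n)$ lies in $V_0$, so (10) gives $E(\chi,\chi_{x,n})\le C|U(x,n)|$.

Sort the visits into classes according to $e^{-j-1}<|U(x,n)|\le e^{-j}$. Remove the last visit from a class. All level sets of the remaining humps then have lengths between $e^{-j-1}$ and $e^{-j}$. Any two of them have $K\ge4/e>1$. So the remaining visits satisfy $M^2\le E(\Gamma)\le C_NM$, and the whole class has weight at most $1+C_N$.

The classes with $j\ge j_1$ therefore contribute at most $Ce^{-j_1}(1+C_N)$ to $E(\chi,\Gamma)$. The other classes contain only visits below a bound depending on $j_1$, because $V$ does not contain the core. For a fixed large $j_1$ we obtain $B_{N+1}\le C+B_N/2$. Thus $B_N$ is bounded, and (14) gives (12). ∎

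## 5. SCALING IN PHASE SPACE

### 5.1 Bounded scaling requires $z>z_c$

Assume that $y_k$ is bounded. Then $\tau_k\ge c$ by (6). By (11), there is a $\gamma_0>0$ such that the power map increases $K$ by at least $\gamma_0$ for any nested pair in $(0,\infty)$ whose inner interval contains one of the intervals $(\zeta_{Q(k)},d_{k-1})$.

*The case $z\le2$.* This case also follows from [10], but a direct argument is short. The pair used for (4) passes through $\pm(\zeta_{Q(k)},d_{k-1})\subset\pm(0,\zeta_{Q(k)-1})$ at time $S_{k-1}$. So the right side of (4) may be multiplied by $e^{\gamma_0}$.

Put $\lambda_k=\log(1/d_k+1/d_{Q(k)})$, which is increasing. The right side of (4) equals $1-e^{\lambda_{Q(k)}-\lambda_k}$, and it is bounded below by Lemma 2. Hence
$$zy_k\ge\lambda_k-\lambda_{Q(k)}+c\ge\lambda_k-\lambda_{k-2}+c.$$
Since $y_k$ is bounded, $\lambda_k=\log(1/\zeta_k)+O(1)$. Summation gives
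$$z\log(1/\zeta_k)\ge2\log(1/\zeta_k)+ck-C,$$
which is impossible for $z\le2$.

*The case $z>2$.* Let
$$A_j=\{x\in(\zeta_j,\zeta_{j-1}):|f^{S_j}(x)|>d_j\}.$$
We claim that
$$A_j\subset(d_k,d_{Q(k)})\qquad\text{for }j\in W_k.\tag{15}$$
For $j<b(k)$, and for the upper bound in all cases, this follows from (1). For $j=b(k)$ the lower bound holds because $|f^{S_j}(d_k)|=d_{k+1}<d_j$.

Say that a visit $n$ of $0$ has *level* $j$ if the components of $f^{-n}(V_0)$ and $f^{-n}(V)$ around $0$ both have their endpoints in $\pm A_j$.

Suppose that $n$ has level $j\in W_k$. By (15), both components contain $[-d_k,d_k]$ and lie in $(-d_{Q(k)},d_{Q(k)})$. By Lemma 1 they pull back diffeomorphically from $x_k$ to $c_1$. Consequently $S_k+n$ is a visit of level $k$ with weight $w(0,n)/z$. From time $S_k$ on, its pullback intervals coincide with those of $n$.

Let $j_0$ be the first large index with $d_{j_0}<\eta$. We take $\eta$ so small that the earlier lemmas apply from $j_0$ on. Then $[-d_{j_0},d_{j_0}]\subset V_0$ and $V\subset(-d_{Q(j_0)},d_{Q(j_0)})$. The same argument shows that $S_{j_0}$ is a visit of level $j_0$ with weight $1/z$.

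Every path $k=k_0,\dots,k_l=j_0$ thus gives a visit $S_{k_0}+\dots+S_{k_l}$ of level $k$ and weight $z^{-l-1}$. The visit determines the path, because the sets $A_j$ are disjoint and the levels can be read off in turn. Let $\mathcal N_k$ be the set of these visits. By (9), for large $k$,
$$M_k:=M(0,\mathcal N_k)=G(k,j_0)/z\asymp\Lambda^k .$$

We now bound $Z(0,\mathcal N_k)$ from below. Take a path $k=k_0,\dots,k_l=j$ with $j>j_0$, and put $s=S_{k_0}+\dots+S_{k_{l-1}}$. For $n,n'\in\mathcal N_j$, both $s+n$ and $s+n'$ belong to $\mathcal N_k$.

Consider their pullback intervals at time $i=s+S_{j-1}$. These do not contain $0$. Their plateaus contain $\pm(\zeta_{Q(j)},d_{j-1})$, since this interval maps onto $(0,x_j)$ at time $s+S_j$. The corresponding term of $Z$ is therefore at least $\gamma_0z^{-l}w(0,n)w(0,n')$.

No term is counted twice, since $s+n$ determines the full path and $i$ determines the position on it. The Proposition gives
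$$\varepsilon\gamma_0\sum_{j_0<j\le k}G(k,j)M_j^2\le CM_k .$$
By Lemma 4, $G(k,j)\ge c\Lambda^{k-j}$ for $j\le b(k)$. It follows that $\sum_j\Lambda^j<\infty$. Hence $\Lambda<1$, that is, $z>z_c$.

### 5.2 Proof of Theorem 1

Write (8) as $zy_k=\sum_{j\in W_k}y_j+e_k$, with $e_k$ bounded. For any large $k_1$ and $k\geq k_1$,
$$y_k=Y_k+\frac1z\sum_{j=k_1}^kG(k,j)e_j.\tag{16}$$
Here $Y$ solves the homogeneous recursion with the same initial block as $y$. Thus $Y_k=\Lambda^k(C'v_k+O(\kappa_0^k))$ with $C'>0$.

If $z>z_c$, then $\Lambda<1$, and (9) and (16) show that $y_k$ is bounded. With Lemma 3 this proves a).

Let $z\le z_c$. By Section 5.1, $y_k$ is unbounded. A path of length $l$ from $k$ to $j$ gives $y_k\ge z^{-l}y_j-C(l)$. By Lemma 4, one very large value $y_j$ therefore produces $N_0$ consecutive large values, where we take $N_0\ge\max(k-a(k))$. So for any $L$ there are $N_0$ consecutive indices with $y_j\ge Lv_j$.

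If $L$ is large, the next $e_k$ is positive by (8). Since $\Lambda\ge1$, we also have $\sum_{j\in W_k}v_j\ge zv_k$. The inequality $y_k\ge Lv_k$ thus persists for all later $k$. Hence $y_k\to\infty$ and $e_k\to\log z$.

If $\Lambda>1$, choose $k_1$ so that $e_j>0$ for $j\geq k_1$. Then (9) and (16) give c).

If $\Lambda=1$, they give $y_k\sim v_kk\,\bar\pi\,z^{-1}\log z$, where $\bar\pi$ is the mean of $\pi$. So $e_k-\log z$ is exponentially small by (8). Substituting this into (16), and using $G(k+p,j+p)=G(k,j)$, gives b). ∎

## 6. SCALING ON THE PARAMETER AXIS

We prove Theorem 2 by a distortion argument of the kind used by Tsujii [18]. Put
$$P_k=\sum_{i=0}^{S_k-1}\frac1{|D_i|},\qquad R_k=\sum_{i=1}^{S_k-1}\frac{|D_{i-1}|}{|c_i|}.$$

*Lemma 6.* If $z\le z_c$, then $P_k$ is bounded and $R_k\zeta_k^z\to0$. If $z>z_c$, then $P_k,R_k\le e^{Ck}$.

*Proof.* Let $m=Q(k)$ and $1\le i\le S_m$. Let $I_i$ and $J_i$ be the images under $f^{i-1}\circ h$ of the domain of $\varphi_m$ and of $[0,d_{k-1}^z]$. Then $K(J_i,I_i)\le K(J_{S_m},I_{S_m})\le C$ by Lemma 2. The Koebe principle gives
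$$|(f^{i-1})'(f(x_{k-1}))|\asymp|D_{i-1}|.$$
For $i<S_m$ we have $0\notin I_i$, so also $|f^i(x_{k-1})|\asymp|c_i|$.

By (7) and (1),
$$|D_{S_{k-1}-1}|\asymp d_{k-1}\zeta_{k-1}^{-z},\qquad |D_{S_{k-1}}|\asymp(d_{k-1}/\zeta_{k-1})^z\ge e^{zy_{k-1}}.$$
By (6), $d_{k-1}\asymp\zeta_m$. Splitting both sums at $S_{k-1}$ now gives
$$P_k\le P_{k-1}\big(1+Ce^{-zy_{k-1}}\big),$$
$$R_k\zeta_k^z\le e^{-zy_k}\big(R_{k-1}\zeta_{k-1}^z+C+CR_m\zeta_m^z\big).$$
Both claims follow from Theorem 1. ∎

*Proof of Theorem 2.* Let $n=S_k$ and $\nu=\mu-\mu_\infty$. For $t\geq0$ consider the orbit $\xi_1=h_\mu(t)$, $\xi_{i+1}=f_\mu(\xi_i)$. Put $\Theta=(|\nu|P_k+t)R_k$. As long as $|\xi_i-c_i|\le|c_i|/2$,
$$\frac{\xi_{i+1}-c_{i+1}}{D_i}=\frac{\xi_i-c_i}{D_{i-1}}\Big(1+O\Big(\frac{|\xi_i-c_i|}{|c_i|}\Big)\Big)+O\Big(\frac{|\nu|}{|D_i|}\Big).$$
If $\Theta$ is small, induction gives $|\xi_i-c_i|\le C|D_{i-1}|(|\nu|P_k+t)$ for $i\le n$. Therefore
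$$\sum_{0<i<n}\frac{|\xi_i-c_i|}{|c_i|}=O(\Theta).\tag{17}$$
The Cauchy–Schwarz inequality gives $P_kR_k\ge(n-1)^2$, so $n|\nu|=O(\Theta)$. It follows that
$$(f_\mu^i)'(\xi_1)=D_ie^{O(\Theta)}\qquad(i<n).\tag{18}$$

Apply (17) with $t=0$ and with $k+1$ in place of $k$. It shows that $f_\mu^{S_k}(0)\ne0$ unless $|\nu|P_{k+1}R_{k+1}\ge c$. With Lemma 6 this proves a).

Let $z\le z_c$. The series $T$ converges absolutely because $P_k$ is bounded. Fix any $L$ and let $|\nu|+t\le L\zeta_k^z$. Then $\Theta\to0$ by Lemma 6. By (18) and dominated convergence, uniformly in this range,
$$\partial_\mu\xi_n=D_{n-1}(T+o(1)),\qquad \partial_t\xi_n=h'(0)D_{n-1}(1+o(1)).\tag{19}$$
At $\nu=0$, $t=\zeta_k^z$ we have $\xi_n=0$. So $x_k\sim-h'(0)D_{n-1}\zeta_k^z$.

If $T\ne0$ and $L$ is large, (19) shows that $f_\mu^n(0)$ has exactly one zero in this range, at $\nu\sim h'(0)\zeta_k^z/T$. By (17), the period of $0$ at that parameter is exactly $n$. This gives the formula for $\mu_k$, and hence $\delta_k\sim e^{zy_k}$. The first law in (3) is now (8).

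For the widths we use the rescaling of Post and Capel [19]. Put $\ell_k=|\varphi_k'(0)|^{-1/(z-1)}$. By (7), $\ell_k/\zeta_k\sim(\zeta_k/d_k)^{1/(z-1)}\to0$. Set
$$x=\pm\ell_kX,\qquad \mu-\mu_k=\pm\ell_k^z\,s\,|h'(0)/T| ,$$
with suitable signs. By (19), $f_\mu^n$ converges in these coordinates to $X\mapsto s-|X|^z$. The convergence is $C^1$ in $X$, uniformly on bounded sets of $(X,s)$.

The limit map has an attracting fixed point for $s$ in a bounded interval containing $0$. Such a fixed point persists under $C^1$-small perturbations. Just outside the closure of this interval, $C^1$-close maps have no attracting fixed point nearby. Hence $\Delta\mu_k\sim C\ell_k^z$.

By (7),
$$\sigma_k^{(z-1)/z}\sim e^{zy_k}d_k/d_{k-1}.$$
Finally $d_k\sim\zeta_{Q(k+1)}$ by (6), which gives the second law in (3). ∎

## 7. DISCUSSION

For the codes satisfying (2), superexponential scaling in phase space occurs exactly when $z\le z_c$. The threshold depends only on the tail of the kneading map. In the logistic family the Fibonacci code is the marginal case. Along every other code of the class, $\log\delta_k$ itself grows exponentially. The relation $\sigma=\delta^{z/(z-1)}$, derived in [2] for typical codes, acquires the correction factor shown in (3).

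Three questions are not settled here. For $z>z_c$ we obtain two-sided geometric bounds in phase space but only a lower bound on the parameter axis, and we do not prove convergence of the ratios as in [8]. Outside the polynomial families, $T\neq0$ is a hypothesis of Theorem 2b; Theorem 1 does not need it. Finally, the first two entries in Table I of [2] fall outside (2). The proof of the Proposition uses only non-renormalizability and the existence of the couple $V_0\subset V$, so it may be useful for such codes as well.

## APPENDIX. THE ENERGY INEQUALITY FOR A FOLD

We prove Lemma 5. By Douglas's formula [20], $E(u)$ is $\pi$ times the Dirichlet integral of the harmonic extension of $u$ to the upper half-plane. Let $u$ be constant near $0$, and let $p_\pm(\xi)$ be the Fourier transforms of $\frac{d}{ds}u(\pm e^s)$.

The logarithm maps the half-plane to a strip of width $\pi$. Separating the parts which are even and odd about its midline gives
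$$E(u)=\frac12\int_0^\infty\Big[\tanh\frac{\pi\xi}2\,|p_++p_-|^2+\coth\frac{\pi\xi}2\,|p_+-p_-|^2\Big]\frac{d\xi}\xi .$$
For given $p_+$, half the bracket is at least $\tanh(\pi\xi)|p_+|^2$. It equals $\coth(\pi\xi)|p_+|^2$ when $p_-=0$.

Let $p$ and $q$ be the transforms $p_+$ of $F$ and $H$. Put $x=\pi\xi$ and $\beta=z/2>1$. Composition with the power map replaces $p(\xi)$ by $p(\xi/z)$, and the measure $d\xi/\xi$ is invariant under dilations. After this change of variable, the integrands are:

- for $E(F)$: $\ \coth x\,|p|^2$;
- for $E(F^+)$: $\ \coth(zx)\,|p|^2$;
- for $E(F+H)$: at least $\ \tanh x\,|p+q|^2$;
- for $E(F^++H^0/z)$: $\ \frac12\big[\tanh(\beta x)\,|p+q/\beta|^2+\coth(\beta x)\,|p|^2\big]$.

Put $\kappa=1-1/\beta$ and define $D$ by
$$\coth\beta x=\beta^{-1}\coth x+\kappa D.$$
Then $D>0$, since $s\coth s$ is increasing. Write $p+q/\beta=(p+q)/\beta+\kappa p$. The Cauchy–Schwarz inequality gives
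$$\tanh(\beta x)\,|p+q/\beta|^2\le\beta^{-1}\tanh x\,|p+q|^2+\kappa|p|^2/D .$$
It therefore suffices to prove $\Omega(x)\ge2\varepsilon(\coth x-\coth zx)$, where
$$\Omega=(2-\beta^{-1})\coth x-\coth\beta x-\frac\kappa D=\frac\kappa D\Big(\frac1{\sinh^2x}-(\coth x-D)^2\Big).$$

We have $\coth x-D=(\coth x-\coth\beta x)/\kappa=\omega/\sinh x$, with
$$\omega=\frac{\beta\sinh((\beta-1)x)}{(\beta-1)\sinh\beta x}.$$
Since $\sinh(sx)/s$ increases with $s$, we have $0<\omega<1$. Hence
$$\Omega=\frac{\kappa(1-\omega^2)}{D\sinh^2x}>0.$$

As $x\to0$,
$$\Omega\sim\frac{\kappa(2\beta-1)}{(\beta+1)x},\qquad \coth x-\coth zx\sim\frac{1-1/z}{x}.$$
As $x\to\infty$, the two functions are asymptotic to $4\kappa e^{-2x}$ and $2e^{-2x}$. Their ratio is continuous and positive, with positive limits at both ends. It is therefore bounded below. ∎

## REFERENCES

[1] Y. Ge, E. Rusjan, and P. Zweifel, J. Stat. Phys. 59, 1265 (1990).

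[2] J.A. Ketoja and J. Kurkijärvi, Binary tree approach to scaling in unimodal maps, arXiv:chao-dyn/9305002.

[3] K. Shibayama, in The theory of dynamical systems and its applications to nonlinear problems, ed. H. Kawakami (World Scientific, 1984) p. 124.

[4] J.A. Ketoja and O.-P. Piirilä, Phys. Lett. A 138, 488 (1989).

[5] M. Lyubich and J. Milnor, J. Amer. Math. Soc. 6, 425 (1993).

[6] L. Wenstrom, Parameter scaling for the Fibonacci point, arXiv:math/9606218.

[7] G. Keller and T. Nowicki, Ergod. Th. Dynam. Sys. 15, 99 (1995).

[8] D. Smania, Puzzle geometry and rigidity: the Fibonacci cycle is hyperbolic, arXiv:math/0203164.

[9] M. Lyubich, Ann. Math. 140, 347 (1994).

[10] W. Shen, Ann. Math. 163, 383 (2006).

[11] H. Bruin, Trans. Amer. Math. Soc. 350, 2229 (1998).

[12] J. Olivares-Vinales and S. Yoo, Towers and Bratteli-Vershik systems in Fibonacci-like unimodal maps, arXiv:2602.21623.

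[13] B. Branner and J.H. Hubbard, Acta Math. 169, 229 (1992); J.H. Hubbard, in Topological methods in modern mathematics (Publish or Perish, 1993) p. 467.

[14] K. Brucks and H. Bruin, Topics from one-dimensional dynamics (Cambridge University Press, 2004); H. Bruin, J. Difference Equ. Appl. 9, 305 (2003).

[15] G. Levin, Fund. Math. 171, 177 (2002).

[16] W. de Melo and S. van Strien, One-dimensional dynamics (Springer, 1993); S. van Strien and E. Vargas, J. Amer. Math. Soc. 17, 749 (2004).

[17] J. Rivera-Letelier, Ergod. Th. Dynam. Sys. 27, 595 (2007).

[18] M. Tsujii, Invent. Math. 111, 113 (1993).

[19] T. Post and H.W. Capel, Physica A 178, 62 (1991).

[20] J. Douglas, Trans. Amer. Math. Soc. 33, 263 (1931).

**Table I.** Critical orders of some exceptional codes. The first four rows correspond to the last four entries of Table I in [2]. The fifth is the oscillating example in Section 4 of that paper. Matrices are listed by rows.

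| repeating values of $k-Q(k)$ | binary pattern | $A(1)$ | $z_c$ |
|---|---|---|---|
| 2 | $10^4$ | $(2)$ | 2 |
| 3 | $10^6$ | $(3)$ | 3 |
| 4 | $10^8$ | $(4)$ | 4 |
| 5 | $10^{10}$ | $(5)$ | 5 |
| 3, 2 | $10^610^4$ | $(2,2;\ 1,1)$ | 3 |
| 3, 2, 2 | $10^610^410^4$ | $(1,1,1;\ 1,1,1;\ 1,0,0)$ | $1+\sqrt2$ |
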